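\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cdn}[thm]{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\hj}{\hat{\jmath}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Categoricity of the $j$-function by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

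\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

An algebraically closed field of characteristic zero is determined by its transcendence degree. Zilber proposed that much the same should be true of the covering maps of complex algebraic geometry, once their topology is discarded and their fibres are pinned down by an infinitary axiom. The first example was the exponential function \cite{Zil,BZ}. Harris \cite{Har13}, \cite[Chapter 2]{Har} treated the modular function
$$j:\HH\longrightarrow\C,$$
regarded as a map from a $\GL_2^+(\Q)$-set to a field. Add to its first-order theory the statements that the fibres are $\SL_2(\Z)$-orbits and that the field has infinite transcendence degree. Harris proved that the resulting theory has exactly one model in each infinite cardinality. He also proved that its $\aleph_1$-categoricity is equivalent to two open image conditions on Galois representations, and that both conditions hold. We give a direct proof of all three statements.

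Harris's proof, like its extension to Shimura curves by Daw and Harris \cite{DH}, passes through quantifier elimination and homogeneity. It then appeals to the theory of quasiminimal classes \cite{Kir} and to the theorem of Bays, Hart, Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} that such classes are excellent. Eterovi\'c \cite{Ete} gave a second route, through the stability-theoretic machinery of local isolation and independent systems used by Bays, Hart and Pillay \cite{BHP}. Both routes are surveyed in \cite{BV}. The recent work of Baldwin and Nagloo \cite{BN} on non-arithmetic groups also relies on \cite{BHHKK}.

The difficulty which this machinery overcomes is that, in building an isomorphism between large models, one must extend maps already defined on several algebraically closed subfields at once. For the $j$-function there is an elementary way to do so. If $K_1$ and $K_2$ are Galois extensions of the same field, their absolute Galois groups satisfy
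$$[G_{K_1},G_{K_2}]\subseteq G_{K_1K_2},$$
and the commutators of an open subgroup of $\SL_2(\hat\Z)$ topologically generate an open subgroup. So a representation with open image over each $K_i$ has open image over the compositum. With this, the isomorphism can be built by a single transfinite induction in Galois theory.

The open image conditions also become easier. We prove the geometric one by comparing winding numbers, with no appeal to arithmetic, specialisation or Lie algebras. For the necessity of the conditions, Baire's theorem replaces amalgamation and Keisler's theorems. The one deep result we quote is Serre's open image theorem for one or two elliptic curves over a number field (Theorem \ref{serre}). The earlier proofs quote it too, and it cannot be avoided, since categoricity gives back its projective form (Theorem \ref{necessary}).

Several ideas are borrowed. The pro-\'etale cover, and the use of commutators to absorb the special values of $j$, come from \cite{Har}. The commutator inclusion above is the device by which Ribet \cite[\S3]{Rib} passes from two factors to many. Induction along the finite subsets of a basis goes back to Shelah and Zilber; see \cite{Kir,BHP}. What appears to be new is that Ribet's device, applied to algebraically closed subfields, does all the work of excellence.

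\subsection{Outline of this paper}

In \S\ref{prelim} and \S\ref{cover} we describe the models and the Galois representations. The two conditions are stated in \S\ref{nec}, where we also derive openness at algebraic points from categoricity. The central argument is in \S\ref{suf}, which deduces categoricity from the conditions. They are verified in \S\ref{images}, and the main result is Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

Let $G=\GL_2^+(\Q)/\Q^\times$ act on the upper half plane $\HH$, and let $\Gamma=\PSL_2(\Z)\le G$. Let $S\subset\HH$ be the set of points with non-trivial stabiliser in $G$, that is, the imaginary quadratic points. Put $k=\Q(j(S))$. We consider two-sorted structures
$$\cM=\langle H;G\rangle\overset{j}{\longrightarrow}\langle F,+,\cdot\,;k\rangle,$$
with a function symbol for each element of $G$ and a constant for each element of $k$. The \emph{standard model} $\C_j$ is given by $j:\HH\to\C$, and $T$ is its first-order theory. The standard fibres axiom is
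$$\SF:\qquad\forall h\,\forall h'\ \Big(j(h)=j(h')\to\bigvee_{\gamma\in\Gamma}h'=\gamma h\Big).$$

For $s\in S$, the theory of complex multiplication says that $j(s)$ generates a finite abelian extension of $\Q(s)$ \cite[Chapter 10]{Lan}. Hence $k\subset\bar\Q$, and $k\Q^{\cyc}$ is abelian over the field $\Q^{\cyc}$ generated by all roots of unity.

\subsection{Notation}

\begin{itemize}
\item $F$ is an algebraically closed extension of $k$. Its subfields are assumed to contain $k$ unless we say otherwise.
\item $\bar K$ is the algebraic closure of $K$, and $G_K=\Gal(\bar K/K)$.
\item An element of $F$ is \emph{special} if it lies in $j(S)$.
\item Maps are applied to tuples coordinatewise.
\end{itemize}

\subsection{Axiomatisation}

\begin{dfn}
A structure $\cM$ as above is a \emph{$j$-cover} if the following hold.
\begin{itemize}
\item[(A1)] $G$ acts on $H$, the field $F\supseteq k$ is algebraically closed, and $j$ is a surjection whose fibres are the $\Gamma$-orbits.
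\item[(A2)] Every polynomial identity over $k$ between functions $\tau\mapsto j(g\tau)$, $g\in G$, which holds on $\HH$ also holds on $H$.
\item[(A3)] There is a $G$-equivariant bijection, commuting with $j$, from $S$ to the set of points of $H$ with non-trivial stabiliser.
\end{itemize}
We use (A3) to regard $S$ as a subset of $H$.
\end{dfn}

Property (A3) is first-order. One says, for each $g\ne1$, whether it has no fixed point or exactly one, what value $j$ takes there, and which other elements of $G$ fix that point. Thus every model of $T\wedge\SF$ is a $j$-cover. The converse is Proposition \ref{models}.

\section{The pro-\'etale cover}\label{cover}

Let $V=\Gamma\backslash G$, and for $v=\Gamma g$ put $j_v(\tau)=j(g\tau)$. The map $\Gamma g\mapsto\Z^2g$ identifies $V$ with the set of lattices in $\Q^2$ up to scaling. Each class has a unique member containing $\Z^2$ with cyclic quotient, so $V$ is also the set of finite cyclic subgroups of $(\Q/\Z)^2$. The profinite group
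$$P=\SL_2(\hat\Z)/\{\text{scalar matrices}\}$$
therefore acts faithfully on $V$ on the right, with open stabilisers. It contains $\Gamma$ as a dense subgroup. In \cite{Har} it is called $\pi_1'$.

\begin{dfn}
The \emph{pro-\'etale cover} $\hat F$ is the set of functions $\xi:V\to F$ whose values $\xi(v)$ satisfy all the polynomial identities over $k$ satisfied by the $j_v$. We say that $\xi$ lies \emph{over} the point $\hj(\xi):=\xi(\Gamma)$.
\end{dfn}

Both $G$ and $P$ act on $\hat F$ by $(a\xi)(v)=\xi(va)$. For $P$ this is because each of its elements agrees with an element of $\Gamma$ on any finite subset of $V$. Automorphisms of $F$ over $k$ act on the values of $\xi$, and commute with both actions. For a $j$-cover, (A2) gives a $G$-equivariant map
$$H\longrightarrow\hat F,\qquad h\mapsto\hat h,\qquad\hat h(\Gamma g)=j(gh).$$

\begin{lem}\label{fibre}
The points over $x\in F$ form one $P$-orbit, and their values are algebraic over $k(x)$. If $x$ is non-special, they are injective functions, so $P$ acts freely on them.
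\end{lem}

\begin{proof}
Given $v_1,\dots,v_n\in V$, form the polynomial
$$\prod_{w}\big(Y_0-Y_1j_{w_1}-\dots-Y_nj_{w_n}\big),$$
where $w$ runs over the finite $\Gamma$-orbit of $(v_1,\dots,v_n)$. Its coefficients are $\Gamma$-invariant, holomorphic on $\HH$ and meromorphic at the cusp, so they lie in $\C[j]$. They take values in $k$ on $S$, so by interpolation they lie in $k[j]$. It follows that
\begin{equation}\label{norm}
\prod_{w}\big(Y_0-Y_1\xi(w_1)-\dots-Y_n\xi(w_n)\big)
\end{equation}
has coefficients in $k[x]$ and is the same for every $\xi$ over $x$. The case $n=1$ gives algebraicity. If $\xi$ and $\xi'$ both lie over $x$, unique factorisation gives $\gamma\in\Gamma$ with $\xi'(v_i)=\xi(v_i\gamma)$ for all $i$. By compactness of $P$, we get $\xi'\in P\xi$.

Now embed $\overline{k(x)}$ in $\C$ over $k$ and write $x=j(\tau)$. Then $\hat\tau$ is a point over $x$. If $x$ is non-special, $\tau$ has trivial stabiliser in $G$, so $\hat\tau$ and its $P$-translates are injective.
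\end{proof}

The common image of the points over $x$ is the \emph{Hecke orbit} $[x]$. If $y=\xi(\Gamma g)$, then $g\xi$ lies over $y$ and has the same image as $\xi$. So the Hecke orbits partition $F$, and any two members of one orbit are interalgebraic over $k$. In a $j$-cover, $j$ induces a bijection from the $G$-orbits of $H$ to the Hecke orbits. The orbits outside $S$ are free, and correspond to the non-special Hecke orbits.

\begin{dfn}
A tuple in $F$ is \emph{independent} if its coordinates are non-special and lie in distinct Hecke orbits.
\end{dfn}

\subsection{The action of Galois on $\hat F$}

Let $x\in F^n$ be independent and let $K\subseteq F$. Write $K\gen{x}$ for the field generated over $K$ by $[x_1],\dots,[x_n]$. By \eqref{norm}, it is Galois over $K(x)$. Choose $\xi\in\hat F^n$ over $x$. By Lemma \ref{fibre}, the rule $\sigma\xi=\rho_x(\sigma)^{-1}\xi$ defines a continuous homomorphism
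$$\rho_x:G_{K(x)}\longrightarrow P^n$$
with kernel $G_{K\gen{x}}$. A different choice of $\xi$ conjugates it.

\begin{dfn}
We call $x$ \emph{open over $K$} if the image of $\rho_x$ is open. As the image is closed, this is the same as asking that it have finite index.
\end{dfn}

Enlarging $K$ to $K'$ replaces the image by the subgroup which fixes $K'(x)\cap K\gen{x}$. We will use the following consequences.
\begin{itemize}
\item[(O1)] Openness over $K$ passes to subfields of $K$, to finitely generated extensions of $K$, and to purely transcendental extensions of $K(x)$.
\item[(O2)] An independent tuple $(x,y)$ is open over $K$ if and only if $y$ is open over $K$ and $x$ is open over $K\gen{y}$. Indeed, projecting the image of $\rho_{(x,y)}$ to the $y$-coordinates gives the image of $\rho_y$ over $K(x)$, and the kernel of this projection is the image of $\rho_x$ over $K\gen{y}$.
\item[(O3)] If $L_0\subseteq L$ are algebraically closed and $x$ has the same transcendence degree over both, then the images over $L_0$ and $L$ agree. This is because $L$ and $\overline{L_0(x)}$ are linearly disjoint over $L_0$.
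\end{itemize}
By (O3), an algebraically closed base field can always be replaced by a countable one, and then, if we wish, by $\C$.

\subsection{The models of $T\wedge\SF$}

This subsection supplies models. It is not needed for their uniqueness.

\begin{pro}\label{exist}
Choose a point $\xi\in\hat F$ over one member of each non-special Hecke orbit. There is a $j$-cover with field $F$ in which every chosen $\xi$ has the form $\hat h$.
\end{pro}

\begin{proof}
Let $H$ consist of $S$ and one copy of $G$ for each $\xi$. On that copy put $j(g)=\xi(\Gamma g)$. The fibres are $\Gamma$-orbits because $\xi$ is injective, and the other axioms hold by construction.
\end{proof}

\begin{pro}\label{models}
Every $j$-cover is a model of $T\wedge\SF$.
\end{pro}

\begin{proof}
We show that all $j$-covers are elementarily equivalent to one fixed structure. Given a $j$-cover, take a model of its first-order theory with both sorts of cardinality $\fc=2^{\aleph_0}$. This model satisfies (A1)--(A3), except that a fibre of $j$ may be a union of many $\Gamma$-orbits. In particular $h\mapsto\hat h$ is still defined.

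Given $\xi\in\hat F$, pick $h$ with $j(h)=\hj(\xi)$. By Lemma \ref{fibre}, on any finite subset of $V$ the function $\xi$ agrees with $\gamma\hat h$ for infinitely many $\gamma\in\Gamma$. These give infinitely many points $\gamma h$, since stabilisers in $\Gamma$ are finite by (A3). As $|\hat F|=\fc$, the compactness theorem gives an elementary extension of cardinality $\fc$ in which each $\xi\in\hat F$ has $\fc$ preimages.

Repeat this $\omega$ times and take the union. By Lemma \ref{fibre}, every point of its pro-\'etale cover appears at a finite stage, and so has $\fc$ preimages. This determines the union up to isomorphism. Its field is $k$-isomorphic to $\C$. Its covering sort consists of $S$ and, for each orbit $G\xi\subset\hat\C$, of $\fc$ copies of $G$ on which $j(g)=\xi(\Gamma g)$.
\end{proof}

\section{Necessary conditions}\label{nec}

Write $T^\infty$ for $T\wedge\SF\wedge\trdeg(F)\ge\aleph_0$. Here are Harris's two conditions.

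\begin{cdn}\label{c1}
Every independent tuple is open over every finitely generated extension of $k$.
\end{cdn}

\begin{cdn}\label{c2}
If $L$ is algebraically closed, every independent tuple with no coordinate in $L$ is open over $L$.
\end{cdn}

In \cite{Har} they are stated inside $\C$, with $L$ countable. By (O3) this makes no difference. Special points have to be excluded, as their Hecke orbits lie in $k$.

We will see in \S\ref{images} that all the arithmetic in these conditions concerns tuples of algebraic numbers. So the following is all we need in this direction.

\begin{thm}\label{necessary}
If $T^\infty$ has a unique model in some infinite cardinality, then every independent tuple $x\in\bar\Q^n$ is open over $k$.
\end{thm}

\begin{proof}
Let $\cM$ be that model. By Propositions \ref{exist} and \ref{models}, each $\xi\in\hat F^n$ over $x$ comes from a tuple in some model with the same field $F$, and that model is isomorphic to $\cM$. So an automorphism of $F$ over $k$ takes $\xi$ to $\hat h$, for some $h\in H^n$ with $j(h)\in\bar\Q^n$. There are only countably many such $h$, and two points over $x$ which go to the same $\hat h$ are conjugate over $k(x)$. Hence the image of $\rho_x$ has countable index in $P^n$. Being closed, it is open by Baire's theorem.
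\end{proof}

\section{Sufficient conditions}\label{suf}

\subsection{Commutators}

All the group theory we need is in the next lemma. It is a known kind of statement, and we prove it by the classical method of producing elementary matrices as commutators.

\begin{lem}\label{normal}
Let $\Delta$ have finite index in $\Gamma$, and let $N\ne1$ be a normal subgroup of $\Delta$. Then the closure of $N$ in $P$ is open.
\end{lem}

\begin{proof}
Pull $\Delta$ and $N$ back to $\SL_2(\Z)$, and let $U$ and $W$ be their closures in $\SL_2(\mathbb A_f)$, where $\mathbb A_f=\hat\Z\otimes\Q$. Then $U$ is open and normalises $W$, and $W$ contains a non-scalar rational matrix $\gamma$. We show that $W$ is open. After conjugating by an element of $\GL_2(\Q)$, we may assume that $\gamma e_1=e_2$, where $e_1,e_2$ are the standard column vectors.

Choose a positive multiple $M$ of $30$ such that $U$ contains the principal congruence subgroup of $\SL_2(\hat\Z)$ of level $M$. Define $t\in\hat\Z^\times$ by $t_\ell=1+M$ for primes $\ell\mid M$ and $t_\ell=2$ otherwise. Then $u=\operatorname{diag}(t,t^{-1})$ lies in $U$, and $(t^4-1)M\hat\Z=m\hat\Z$ for some integer $m>0$. The element $w=\gamma^{-1}u^{-1}\gamma u$ of $W$ satisfies $we_1=t^2e_1$. Therefore, for $s\in M\hat\Z$,
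$$w\begin{pmatrix}1&s\\0&1\end{pmatrix}w^{-1}\begin{pmatrix}1&-s\\0&1\end{pmatrix}
=\begin{pmatrix}1&(t^4-1)s\\0&1\end{pmatrix}\in W.$$
Conjugation by $\gamma$ takes $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ to $\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$. So for each $\ell$, the group $W$ contains all upper and lower elementary matrices with off-diagonal entry in $m\Z_\ell$.

If $\ell\nmid m$, these generate $\SL_2(\Z_\ell)$. If $\ell\mid m$, they generate a group containing every $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z_\ell)$ congruent to $1$ modulo $m^2$. Indeed, four row operations with multipliers in $m\Z_\ell$ make successively $c=m$, $a=1$, $c=0$ and $b=0$. As $W$ is closed, it contains the principal congruence subgroup of level $m^2$.
\end{proof}

\begin{cor}\label{derived}
If $U$ is an open subgroup of $P$, then the closure of $[U,U]$ is open.
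\end{cor}

\begin{proof}
The group $\Delta=U\cap\Gamma$ has finite index in $\Gamma$, so is not abelian. Take $N=[\Delta,\Delta]$.
\end{proof}

\begin{lem}\label{comp}
Let $x\in K$ be non-special, and let $K_1,\dots,K_r$ be Galois extensions of $K$, possibly infinite. If $x$ is open over each $K_i$, then it is open over $K_1\cdots K_r$.
\end{lem}

\begin{proof}
By induction we may take $r=2$. Since $G_{K_1}$ and $G_{K_2}$ are normal in $G_K$, we have $[G_{K_1},G_{K_2}]\subseteq G_{K_1}\cap G_{K_2}=G_{K_1K_2}$. So the closed group $\rho_x(G_{K_1K_2})$ contains $[U,U]$, where $U=\rho_x(G_{K_1})\cap\rho_x(G_{K_2})$. Apply Corollary \ref{derived}.
\end{proof}

\subsection{Building the isomorphism}

\begin{pro}\label{order}
Assume Conditions \ref{c1} and \ref{c2}, and let $B$ be a transcendence basis of $F$. There is a well-ordered list $(x_\alpha)_{\alpha<\nu}$ of representatives for the non-special Hecke orbits such that each $x_\alpha$ is open over
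$$K_\alpha:=k\Big(B\cup\bigcup_{\beta<\alpha}[x_\beta]\Big).$$
\end{pro}

\begin{proof}
For $b\in B$ let $F_b=\overline{k(B\setminus\{b\})}$. The \emph{support} of $x\in F$ is the set $A=\{b\in B:x\notin F_b\}$. By the exchange property, $A$ is finite and $x\in\overline{k(A)}$. So only countably many elements have a given support. The support is constant on Hecke orbits.

Well-order the finite subsets of $B$ so that sets of smaller size come first. List the non-special Hecke orbits in order of support, giving those with the same support order type at most $\omega$, and choose any representatives.

Let $x=x_\alpha$ have support $A$. The earlier representatives with support $A$ form a finite tuple $y$. The support of any other earlier orbit does not contain $A$, so that orbit lies in $F_b$ for some $b\in A$. Put $K=k(B,x,y)$. Then $K_\alpha$ lies in the compositum of the finitely many fields
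$$K\gen{y}\qquad\text{and}\qquad KF_b\quad(b\in A).$$
Each is Galois over $K$; for $KF_b$, note that $F_b$ is Galois over $k(B\setminus\{b\})\subseteq K$. By Lemma \ref{comp}, it is enough to show that $x$ is open over each of them.

The field $K$ is purely transcendental over $k(A,x,y)$. So $(x,y)$ is open over $K$ by Condition \ref{c1} and (O1), and $x$ is open over $K\gen{y}$ by (O2). For $b\in A$ we have $x\notin F_b$, so $x$ is open over $F_b$ by Condition \ref{c2}. By (O1) it is open over $KF_b=F_b(b,x,y)$.
\end{proof}

\begin{thm}\label{sufficient}
Assume Conditions \ref{c1} and \ref{c2}. Then any two $j$-covers whose fields have the same transcendence degree are isomorphic.
\end{thm}

\begin{proof}
The fields are isomorphic over $k$, so we may take the covers to be $j:H\to F$ and $j':H'\to F$. Take $B$, $x_\alpha$ and $K_\alpha$ from Proposition \ref{order}, and choose $h_\alpha\in H$ with $j(h_\alpha)=x_\alpha$. We construct an increasing chain of $k(B)$-embeddings $\sigma_\alpha:K_\alpha\to F$, for $\alpha\le\nu$, and points $h'_\alpha\in H'$, such that
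$$\sigma_{\alpha+1}\hat h_\alpha=\hat h'_\alpha.$$
Start with the identity of $k(B)$, and take unions at limit ordinals.

Given $\sigma_\alpha$, extend it to an automorphism $\theta$ of $F=\overline{k(B)}$. Choose $h'\in H'$ with $j'(h')=\theta(x_\alpha)$. By Lemma \ref{fibre}, $\theta^{-1}\hat h'=p\hat h_\alpha$ for some $p\in P$. Since $x_\alpha$ is open over $K_\alpha$, the orbit of $\hat h_\alpha$ under $\Gal(F/K_\alpha(x_\alpha))$ is $U\hat h_\alpha$ for an open subgroup $U\le P$. Since $\Gamma$ is dense, there is $\gamma\in\Gamma$ with $\gamma p\in U$. So $\eta\hat h_\alpha=\gamma p\hat h_\alpha$ for some $\eta\in\Gal(F/K_\alpha(x_\alpha))$, and then
$$\theta\eta\hat h_\alpha=\gamma\hat h'.$$
Let $\sigma_{\alpha+1}$ be the restriction of $\theta\eta$ to $K_{\alpha+1}$, and let $h'_\alpha=\gamma h'$.

As $K_\nu=F$ is algebraic over $k(B)$, the map $\sigma=\sigma_\nu$ is an automorphism of $F$ over $k$. It permutes the non-special Hecke orbits, so the $h'_\alpha$ represent each $G$-orbit of $H'\setminus S$ exactly once. The $h_\alpha$ do the same for $H\setminus S$, and all these orbits are free. Define $\varphi:H\to H'$ to be the identity on $S$, and put $\varphi(gh_\alpha)=gh'_\alpha$. This is a $G$-equivariant bijection with $j'\circ\varphi=\sigma\circ j$, so $(\varphi,\sigma)$ is an isomorphism.
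\end{proof}

\section{Images of Galois representations}\label{images}

It remains to verify the conditions. We first recover Ribet's reduction to pairs.

\begin{lem}\label{pairs}
An independent tuple $x$ is open over $K$ if all its subtuples of length at most two are.
\end{lem}

\begin{proof}
By (O1) and (O2), $x_i$ is open over $K(x)\gen{x_l}$ for each $l<i$. These fields are Galois over $K(x)$, so Lemma \ref{comp} shows that $x_i$ is open over $K\gen{x_1,\dots,x_{i-1}}$. Now apply (O2) inductively.
\end{proof}

\subsection{The geometric condition}

Recall that the modular function $\lambda:\HH\to\C\setminus\{0,1\}$ is a universal covering, with group $\Gamma(2)$ of index six in $\Gamma$, and that $j=R(\lambda)$ for a rational function $R$.

Let $C$ be a smooth connected complex algebraic curve, with universal cover $\tilde C$. A non-constant morphism $u_i:C\to\C\setminus\{0,1\}$ lifts to a holomorphic map $\tau_i:\tilde C\to\HH$. The induced map of fundamental groups $\mu_i:\pi_1(C)\to\Gamma(2)$ satisfies
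$$\tau_i\circ\alpha=\mu_i(\alpha)\tau_i\qquad(\alpha\in\pi_1(C)).$$
Its image $\Delta_i$ has finite index, because $u_i$ becomes a finite covering after finitely many points are removed.

The next lemma is a form of the rigidity of families of elliptic curves (compare \cite[\S4.4]{Del}). We give an elementary proof.

\begin{lem}\label{rigid}
Given two such morphisms $u_1,u_2$ with $\ker\mu_1=\ker\mu_2$, there is $g\in G$ with $\tau_1=g\tau_2$.
\end{lem}

\begin{proof}
The map $u_2$ factors through the finite cover $Y=\Delta_2\backslash\HH$ of $\C\setminus\{0,1\}$. The resulting morphism of algebraic curves $C\to Y$ induces the surjection $\mu_2:\pi_1(C)\to\Delta_2$ on fundamental groups. Put $u=u_1$. The winding numbers of $u$ and $1-u$ about zero define homomorphisms $\pi_1(C)\to\Z$. They factor through $\mu_1$, and hence through $\mu_2$. So their values on a loop depend only on the free homotopy class of its image in $Y$.

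Let $X$ be the compact Riemann surface whose function field is the Galois closure of $\C(C)/\C(Y)$, and let $\delta$ belong to the Galois group. The order of a function at $z\in X$ is its winding number along a small circle about $z$. This circle and its translate by $\delta$ have the same image in $Y$. So the divisors of $u$ and $1-u$ on $X$ are $\delta$-invariant, and
$$u\circ\delta=cu,\qquad 1-u\circ\delta=c'(1-u)$$
for constants $c,c'$. As $u$ is non-constant, $c=c'=1$. Thus $u\in\C(Y)$.

If $z$ lies over a point of $Y$, the circle is null-homotopic in $Y$, so $u$ and $1-u$ have order zero at $z$. Hence $u$ maps $Y$ into $\C\setminus\{0,1\}$. It therefore lifts to a holomorphic map $g:\HH\to\HH$, and we can choose the lift so that $\tau_1=g\circ\tau_2$.

By symmetry $\tau_2=g'\circ\tau_1$ for some holomorphic $g':\HH\to\HH$. The $\tau_i$ have open images, so $g$ and $g'$ are mutually inverse. Thus $g\in\PSL_2(\mathbb R)$, and $g\Delta_2g^{-1}=\Delta_1$. Both groups have $\mathbb P^1(\Q)$ as their set of parabolic fixed points. So $g$ preserves $\mathbb P^1(\Q)$, which means that $g\in G$.
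\end{proof}

\begin{thm}\label{geometric}
Condition \ref{c2} holds.
\end{thm}

\begin{proof}
By Lemma \ref{pairs}, we need only consider tuples $x$ of length $n\le2$. If $n=2$ and $x_1\notin\overline{L(x_2)}$, then (O1) and (O2) reduce the claim to the case $n=1$, over $L$ and over $\overline{L(x_2)}$. So we may assume that $\trdeg(L(x)/L)=1$ and, by (O3), that $L=\C$.

Solve $R(u_i)=x_i$ in a finite extension of $\C(x)$. Choose a curve $C$ with this function field on which the $u_i$ omit $0$, $1$ and $\infty$, and take $\tau_i$ and $\mu_i$ as above. Working in an algebraic closure of the field of meromorphic functions on $\tilde C$, we obtain a point $\xi_i$ over $x_i$ by putting $\xi_i(v)=j_v\circ\tau_i$. Composition with $\alpha\in\pi_1(C)$ is an automorphism of $\C\gen{x}$ over $\C(x)$, and it takes $\xi_i$ to $\mu_i(\alpha)\xi_i$. So the image of $\rho_x$ contains the closure of
$$\{(\mu_1(\alpha),\dots,\mu_n(\alpha)):\alpha\in\pi_1(C)\}.$$
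This settles the case $n=1$.

Let $n=2$. Since $x_1\notin[x_2]$, Lemma \ref{rigid} shows that $\mu_1$ and $\mu_2$ have different kernels. After swapping the indices if necessary, $N=\mu_1(\ker\mu_2)$ is a non-trivial normal subgroup of $\Delta_1$. Its closure $\bar N$ is open in $P$ by Lemma \ref{normal}. The image of $\rho_x$ contains $\bar N\times1$ and has open projection to the second factor, so it is open.
\end{proof}

\subsection{Equivalence results}

\begin{cor}\label{reduce}
Condition \ref{c1} holds provided that every independent tuple of at most two algebraic numbers is open over $k$.
\end{cor}

\begin{proof}
By (O1) and Lemma \ref{pairs}, it is enough to treat tuples of length at most two over $k$. Write such a tuple as $(x,y)$, where $x$ lists the transcendental coordinates and $y$ the algebraic ones. Then $y$ is open over $k$ by hypothesis, and $x$ is open over $\bar\Q\supseteq k\gen{y}$ by Theorem \ref{geometric}. Apply (O2).
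\end{proof}

We can now prove the equivalence. Serre's theorem has not yet been used.

\begin{thm}\label{equiv}
For any infinite cardinal $\kappa$, the theory $T^\infty$ has a unique model of cardinality $\kappa$ if and only if Conditions \ref{c1} and \ref{c2} hold.
\end{thm}

\begin{proof}
The models of $T^\infty$ of cardinality $\kappa$ are the $j$-covers of transcendence degree $\kappa$, by Proposition \ref{models}. One exists by Proposition \ref{exist}, and under the conditions it is unique by Theorem \ref{sufficient}. The converse follows from Theorem \ref{necessary}, Theorem \ref{geometric} and Corollary \ref{reduce}.
\end{proof}

\subsection{The arithmetic condition}

The following is due to Serre \cite[Th\'eor\`emes 3 and 6]{Ser}. For two curves, Faltings' isogeny theorem \cite{Fal} puts Serre's hypothesis in the form given here; see also \cite[Theorem 1.1]{Lom}.

\begin{thm}[Serre]\label{serre}
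Let $n\le2$, and let $E_1,\dots,E_n$ be elliptic curves over a number field $K$. Suppose that over $\bar\Q$ they have no complex multiplication and are pairwise non-isogenous. Then the image of $G_{K\Q^{\cyc}}$, acting on their torsion points, is an open subgroup of $\SL_2(\hat\Z)^n$.
\end{thm}

\begin{cor}\label{arithmetic}
Condition \ref{c1} holds.
\end{cor}

\begin{proof}
Let $x\in\bar\Q^n$ be independent, with $n\le2$, and write $x_i=j(\tau_i)$. Choose elliptic curves $E_i$ over the number field $K=\Q(x)$ with $E_i(\C)\cong\C/(\Z\tau_i+\Z)$. By independence, they satisfy the hypotheses of Theorem \ref{serre}.

Identify $(\Q/\Z)^2$ with the torsion of $E_i$ by $(a,b)\mapsto a\tau_i+b$. Then each $v\in V$ is a cyclic subgroup of $E_i$, and $\hat\tau_i(v)$ is the $j$-invariant of $E_i/v$. For $\sigma\in G_K$ we have $\sigma(j(E_i/v))=j(E_i/\sigma v)$. So if $\sigma$ acts on the torsion of $E_i$ as right multiplication by $A_i\in\SL_2(\hat\Z)$, then $\sigma\hat\tau_i=A_i\hat\tau_i$.

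As $\sigma$ runs over $G_{K\Q^{\cyc}}$, the classes of the tuples $(A_i)$ cover $U^n$ for some open subgroup $U\le P$. Commutators of such $\sigma$ fix $k$, because $k\Q^{\cyc}/\Q^{\cyc}$ is abelian. So $\rho_x(G_{k(x)})$ contains $[U,U]^n$, and is open by Corollary \ref{derived}. Now apply Corollary \ref{reduce}.
\end{proof}

Combining Corollary \ref{arithmetic} with Theorems \ref{sufficient}, \ref{geometric} and \ref{equiv}, we obtain Harris's theorem, together with the classification in finite transcendence degree.

\begin{thm}\label{main}
Both Condition \ref{c1} and Condition \ref{c2} are true. A model of $T\wedge\SF$ is determined up to isomorphism by the transcendence degree of its field. For every infinite cardinal $\kappa$ there is, up to isomorphism, exactly one model of $T\wedge\SF\wedge\trdeg(F)\ge\aleph_0$ of cardinality $\kappa$, and for $\kappa=2^{\aleph_0}$ it is $\C_j$.
\end{thm}

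\end{document}
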